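\documentclass{amsart}
\usepackage{amscd,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\bA}{\mathbf A}
\newcommand{\bC}{\mathbf C}
\newcommand{\bD}{\mathbf D}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bK}{\mathbf K}
\newcommand{\bM}{\mathbf M}
\newcommand{\bT}{\mathbf T}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
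\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Top}{\operatorname{Top}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\et}{\text{\rm\'et}}

\title{A locally finite model of $G$-homotopy theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every compact Lie group $G$ and prime $p$ we construct a countable, locally finite group $\Gamma$ whose simplicial $\Gamma$-sets model the $p$-complete homotopy theory of $G$-spaces, including the fixed points of all closed subgroups. The model structure has the injections as cofibrations, and the orbit $G/H$ corresponds to a discrete orbit $\Gamma/\Gamma_H$. The main step is to show that the entire orbit category of $G$ has good reduction at every sufficiently large prime. As a consequence, $p$-complete $G$-spectra which are genuine for the finite $p$-subgroups embed fully faithfully in compatible systems of spectra for finite groups.
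\end{abstract}

\maketitle

\section{Introduction}

The equivariant homotopy theory of a discrete group can be done with simplicial sets on which the group acts. One would like something equally concrete for a compact Lie group $G$. For the circle, cyclic sets account for the finite subgroups \cite{DHK,spalinski}, and Blumberg \cite{blumberg}, answering a question of Voevodsky, recovered the remaining fixed set by gluing a simplicial set to a cyclic set. These constructions depend on the cyclic category, which is special to the circle. We show that, one prime at a time, no new kind of object is needed for any $G$. It suffices to replace $G$ by a suitable increasing union of finite groups.

For the circle the roots of unity will do. If the identity component of $G$ is not abelian, its locally finite subgroups are too small, since they are virtually abelian. One could use $G$ itself with the discrete topology if Milnor's conjecture \cite{milnor} were known (Remark \ref{rem:milnor}). Friedlander and Mislin \cite{FM,FM2} found an unconditional substitute: for a prime $q\ne p$, the associated Chevalley group over $\overline{\F}_q$ has the mod $p$ homology of $BG$. This deals with free actions. For arbitrary actions, Elmendorf's theorem \cite{elmendorf} tells us that we must approximate the whole orbit category $\cO_G$. We will construct functors
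\[
\begin{CD}
\cO_\Gamma @>\varphi>> \widehat{\cO} @<\psi<< \cO_G,
\end{CD}
\]
where $\cO_\Gamma$ is a category of orbits of a discrete group and $\psi$ completes the mapping spaces at $p$. There are two difficulties. A single prime $q$ must serve for infinitely many conjugacy classes of subgroups. Moreover, the subgroup $\mathbb Z/q$ of a circle reduces to the group scheme $\mu_q$, which has only one point over $\overline{\F}_q$. We overcome the second difficulty by taking points in a ring with many nilpotents.

The model structure we need is a case of a general construction. Call a map of spaces a \emph{$p$-equivalence} if it induces an isomorphism on $H_*(-;\F_p)$, and write $L_p$ for Bousfield's localization at these maps \cite{bousfield}.

\begin{defn}
Let $\Gamma$ be a discrete group and $\cC$ a set of pairs $(\Lambda,Z)$ of subgroups which centralize one another. A map $f$ of simplicial $\Gamma$-sets is a \emph{$(\cC,p)$-equivalence} if $EZ\times_Z f^\Lambda$ is a $p$-equivalence for every $(\Lambda,Z)\in\cC$.
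\end{defn}

\begin{theorem}\label{thm:model}
Simplicial $\Gamma$-sets have a combinatorial model structure whose cofibrations are the injections and whose weak equivalences are the $(\cC,p)$-equivalences.
\end{theorem}

Now let $G\subset U(n)$ be a compact Lie group. Throughout, $q$ is a prime with
\[
q>n^2+2,\qquad q\nmid|\pi_0G|.
\]
Let $V$ be the valuation ring of $\overline{\mathbb Q}_q$ and $k=\overline{\F}_q$ its residue field. In Section \ref{sec:gamma} we construct a model $\bG$ of $G_\C$ over $V$. For each conjugacy class of closed subgroups $H$ we construct a subgroup scheme $\bH\subset\bG$, and we let $\bZ_H$ be the identity component of its centralizer.

\begin{defn}
Let $R=k[x_1^{1/q^\infty},x_2^{1/q^\infty},\dots]/(x_1,x_2,\dots)$, and set
\[
\Gamma=\bG(R),\qquad \Gamma_H=\bH(R),\qquad Z_H=\bZ_H(R),\qquad \cC=\{(\Gamma_H,Z_H)\}.
\]
\end{defn}

The ring $R$ is countable and its finitely generated subrings are finite. Hence $\Gamma$ is the union of a sequence of finite groups $F_1\subset F_2\subset\cdots$. For $G=U(n)$ it is $\GL_n(R)$.

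Let $\Top^G_p$ be the model category of $G$-spaces in which $f$ is a weak equivalence when $f^H$ is a $p$-equivalence for every closed subgroup $H$. Our main result is the following.

\begin{theorem}\label{thm:main}
For every prime $p\neq q$, a zigzag of Quillen equivalences connects $\Top^G_p$ to simplicial $\Gamma$-sets with the model structure of Theorem \ref{thm:model}. Moreover:
\begin{enumerate}
\item The orbit $G/H$ corresponds to the set $\Gamma/\Gamma_H$, and $H$ is subconjugate to $K$ if and only if $\Gamma_H$ is subconjugate to $\Gamma_K$.
\item A $G$-space $Y$ corresponds to a simplicial $\Gamma$-set $X$ with $X^{\Gamma_H}\simeq L_p(Y^H)$ for all $H$.
\item The functor $Y\mapsto X$ embeds the homotopy theory of $\Top^G_p$ fully faithfully in the usual homotopy theory of simplicial $\Gamma$-sets, defined by weak equivalences on the $\Gamma_H$-fixed sets. Its image consists of those $X$ for which each $X^{\Gamma_H}$ is $L_p$-local and $Z_H$ acts trivially on $H_*(X^{\Gamma_H};\F_p)$.
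\end{enumerate}
\end{theorem}

Thus a $p$-complete $G$-space is just an action of a discrete group satisfying a homological condition. Stably we can go all the way to finite groups. For a compact Lie group $J$, let $\Sp_p(J)$ be the $\infty$-category of genuine $J$-spectra, localized at the maps which are mod $p$ equivalences on $P$-fixed points for all finite $p$-subgroups $P$.

\begin{theorem}\label{thm:stable}
For $p\ne q$ there is a fully faithful symmetric monoidal functor
\[
\Sp_p(G)\longrightarrow\lim_m\Sp_p(F_m)
\]
which commutes with restriction to finite $p$-subgroups.
\end{theorem}

For the circle this is the passage from $S^1$ to $C_{p^\infty}$ familiar from topological cyclic homology. Unlike the theorem of \cite{blumberg}, our results are not integral. Locally finite groups are rationally acyclic and cannot see $H^*(BG;\mathbb Q)$.

Besides the work of Friedlander and Mislin, the closest earlier results are those of Broto, Levi and Oliver \cite{BLO}, who describe $BG^\wedge_p$ by discrete $p$-toral groups, and of Mandell and Scull \cite{MS}, who give algebraic models of $G$-spaces for abelian $G$. The comparison of finite subgroups of order prime to $q$ in characteristics $0$ and $q$ is due to Serre \cite{serre} and Larsen \cite{larsen}. We borrow their use of buildings, along with Richardson's tangent space argument \cite{richardson}. Cotner \cite{cotner} applies similar methods to integral models.

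We proceed in the following order:
\begin{enumerate}
\item Reviews of reductive group schemes and of the relevant model structures.
\item Good reduction of the orbit category, and the group $\Gamma$.
\item The functors $\varphi$ and $\psi$ and the adjunction they induce.
\item Proofs of Theorems \ref{thm:main}, \ref{thm:model} and \ref{thm:stable}.
\item Appendix: two calculations with compact Lie groups.
\end{enumerate}

\section{A review of reductive group schemes}

Fix an isomorphism $\overline{\mathbb Q}_q\cong\C$, so that $V\subset\C$. All $V$-schemes are separated and finitely presented. Any finite diagram of them descends to a strictly henselian discrete valuation ring $V_0\subset V$ with residue field $k$, and results about noetherian bases are to be applied there. Every faithfully flat $V$-scheme has a $V$-point, and every $k$-point of a smooth $V$-scheme lifts to one. The quotient of a smooth affine group by a flat closed subgroup is a scheme \cite{anan}, and it is smooth.

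We call a smooth affine $V$-group $\bM$ \emph{reductive} if the identity components of its fibers are reductive and $\bM/\bM^0$ is finite over $V$. Then $\bM^0$ is split, $\bM/\bM^0$ is constant, and $\bM(\C)=\bM^0(\C)\bM(V)$. If $F$ is a finite group of order prime to $q$, the scheme $\Hom(F,\bM)$ is smooth, so homomorphisms $F\to\bM(k)$ lift to $\bM(V)$.

\begin{theorem}[Seshadri \cite{seshadri}, Alper {\cite[\S9.2, 9.4.1, 9.7.6]{alper}}]\label{git}
Let $\bM$ be reductive.
\begin{enumerate}
\item If $\bM$ acts on an affine $V_0$-scheme $X$, then every invariant function on $X_k$ has a power which lifts to an invariant function on $X$.
\item A smooth closed subgroup $\bC\subset\bM$ is reductive if and only if $\bM/\bC$ is affine.
\end{enumerate}
\end{theorem}

\begin{theorem}[Jantzen \cite{jantzen}]\label{jantzen}
Every representation of dimension at most $q$ of a connected reductive $k$-group is semisimple.
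\end{theorem}

\begin{theorem}[Prasad--Yu {\cite[1.3]{PY}}]\label{py}
Let $q$ be odd. A homomorphism from a connected reductive $V$-group to an affine $V$-group is a closed immersion if its generic fiber is.
\end{theorem}

\begin{theorem}[Friedlander {\cite[\S8]{friedlander}}, Friedlander--Mislin \cite{FM}]\label{fm}
If $\bM$ is connected and reductive and $p\ne q$, the restriction maps
\[
H^*_{\et}(B\bM;\F_p)\longrightarrow H^*_{\et}(B\bM_k;\F_p)\longrightarrow H^*(\bM(k);\F_p)
\]
are isomorphisms. Here $B\bM$ is the simplicial classifying scheme.
\end{theorem}

We also need a disconnected form of a lemma of Serre \cite{serre}.

\begin{lemma}\label{building}
Let $N$ be a complex linear algebraic group whose identity component is the generic fiber of a connected reductive $V$-group $\bM$. Let $N_V\subset N(\C)$ be a subgroup which meets every component, meets the identity component in $\bM(V)$, and preserves the model $\bM$ under conjugation. Let $\bH$ be a smooth affine $V$-group and $\rho:\bH_\C\to N$ a homomorphism. Then, for $V_0$ large enough, some $\bM(\C)$-conjugate of $\rho(\bH(V_0))$ lies in $N_V$.
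\end{lemma}

\begin{proof}
Choose $V_0$, with fraction field $E$, so that everything is defined over it and $N_V\cap N(E)$ meets every component. In the extended Bruhat--Tits building of $\bM_E$ \cite{tits}, take a base point $x_0$ with stabilizer $\bM(V_0)$. Automorphisms of $\bM$ act on the building and fix $x_0$. So the action of $\bM(E)$ extends to $N(E)$, and the stabilizer of $x_0$ is $N_V\cap N(E)$.

The bounded group $\rho(\bH(V_0))$ has a fixed point. It therefore fixes the barycenter of a facet in the semisimple factor, and it acts on the central factor through a finite group of rational affine maps. Hence it fixes a point $x$ with rational coordinates. Choose an apartment containing $x$ and $x_0$. After a sufficiently ramified finite extension of $E$, we have $x=mx_0$ with $m$ in the corresponding split torus. Conjugate by $m$.
\end{proof}

\section{A review of model structures on simplicial $\Gamma$-sets and $\Top^G$}\label{sec:models}

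For a small $\infty$-category $\cA$, let $\cP(\cA)$ be the $\infty$-category of presheaves of spaces. Let $\cP_p(\cA)$ be the full subcategory of presheaves with $L_p$-local values. It is the localization of $\cP(\cA)$ at the objectwise $p$-equivalences.

\begin{theorem}[Elmendorf \cite{elmendorf}; see \cite{stephan}]\label{elm}
Let $J$ be a discrete group or a compact Lie group, with a collection of closed subgroups containing the trivial one. There is a model structure on $J$-spaces (on simplicial $J$-sets, if $J$ is discrete) with weak equivalences and fibrations detected on the fixed sets of these subgroups. Passage to fixed sets is a Quillen equivalence to presheaves on the corresponding category of orbits.
\end{theorem}

The model category $\Top^G_p$ is the left Bousfield localization of $\Top^G$ at the maps $G/H\times f$, where $f$ runs through a set of maps generating the localization $L_p$. By Theorem \ref{elm} it is Quillen equivalent to a combinatorial model category presenting $\cP_p(\cO_G)$.

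\begin{theorem}[Dugger \cite{dugger}, Lurie {\cite[A.3.7.7]{HTT}}]\label{zigzag}
Combinatorial model categories with equivalent underlying $\infty$-categories are connected by a zigzag of Quillen equivalences inducing the given equivalence.
\end{theorem}

\section{The group $\Gamma$}\label{sec:gamma}

The obvious model of $\mathbb Z/q$ is the constant group scheme, but this does not embed in $\mathbb G_m$. We are forced to allow $\mu_q$, and no worse singularities will occur.

\begin{definition}
A $V$-group $\bH$ is \emph{admissible} if $\bH=\bD_H\rtimes\bH_1$, where $\bD_H$ is finite and diagonalizable of $q$-power order and $\bH_1$ is reductive with component group of order prime to $q$. We write $\bH^0$ for $\bH_1^0$.
\end{definition}

By rigidity of diagonalizable groups, $\bH^0$ centralizes $\bD_H$. So $\bH^0\times\bD_H$ is a normal subgroup with constant quotient of order prime to $q$. By Proposition \ref{structure} in the appendix, the complexification of any closed subgroup of $U(n)$ is the generic fiber of an admissible group.

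\begin{lemma}\label{rigid}
Let $\bH$ be admissible.
\begin{enumerate}
\item Representations of $\bH_k$ of dimension at most $n^2+1$ are semisimple. In particular $H^1(\bH_k,W)=0$ when $\dim W\le n^2$.
\item If $\bH$ acts on a smooth $V$-scheme $X$ of relative dimension at most $n^2$, then $X^{\bH}$ is a smooth closed subscheme.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W'\subset W$ be representations of dimension at most $n^2+1$. By Theorem \ref{jantzen}, $\Hom_{\bH^0_k}(W,W')\to\Hom_{\bH^0_k}(W',W')$ is onto. The quotient $\bH_k/\bH^0_k$ is linearly reductive, so the identity has an invariant preimage. This proves (1).

The fixed point functor is a closed subscheme because the coordinate ring of $\bH$ is a free module \cite[VIII, \S6]{SGA3}. The obstruction to lifting a fixed point along a small extension of artinian rings lies in $H^1$ with coefficients in a tangent space of a fiber of $X$. This vanishes by (1) on the special fiber and by complete reducibility on the generic fiber.
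\end{proof}

\begin{lemma}\label{conj}
Let $\bH$ be admissible, $\bM\subset\GL_n$ a closed reductive subgroup, and $\rho:\bH\to\bM$ a homomorphism. The centralizer $\bC$ of $\rho$ in $\bM$ is reductive. If $g\in\bM(\C)$ and $g^{-1}\rho g$ is also defined over $V$, then $g\in\bC^0(\C)\bM(V)$.
\end{lemma}

\begin{proof}
By Lemma \ref{rigid}, the centralizer $\bC'$ of $\rho$ in $\GL_n$ is smooth, and its fibers are unit groups of semisimple algebras. So $\GL_n/\bC'$ is affine. It represents the homomorphisms $\bH\to\GL_n$ which are locally conjugate to $\rho$. Let $S$ be the closed subscheme of those which land in $\bM$.

The orbit map $\bM^0\to S$ of $\rho$ is smooth. Indeed, two lifts of a homomorphism along a small extension differ by a cocycle with values in the Lie algebra of a fiber of $\bM$, and such cocycles are coboundaries. Thus the orbit $O$ of $\rho$ is open in $S$ and smooth over $V$. The same argument shows that all $\bM^0$-orbits in $S_k$ and $S_\C$ are open, and hence also closed.

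Work over $V_0$, and let $\overline O$ be the schematic closure of the generic fiber of $O$. Its invariant functions are the constants $V_0$. If $\overline O_k$ contained two orbits, it would carry a nonconstant invariant idempotent, contrary to Theorem \ref{git}(1). Hence $O=\overline O$ is closed in $S$ and affine. By Theorem \ref{git}(2), the stabilizer $\bC\cap\bM^0$ is reductive.

Now let $\rho'=g^{-1}\rho g$ be defined over $V$. Multiplying $g$ on the right by an element of $\bM(V)$, we may assume $g\in\bM^0(\C)$. The maps $\rho$ and $\rho'$ give two $\bH$-lattices in the same complex representation. Their reductions have the same composition factors and are semisimple, so they are isomorphic. The isomorphism lifts to $V$ by Lemma \ref{rigid}(2). Thus $\rho'\in S(V)$, and $\rho'\in O(V)$ because $O$ is open and closed. Therefore $\rho'=m^{-1}\rho m$ with $m\in\bM^0(V)$. It follows that
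\[
gm^{-1}\in(\bC\cap\bM^0)(\C)\subset\bC^0(\C)\bM(V).
\]
Finally, $\bC$ is smooth by Lemma \ref{rigid}. Taking $g\in\bC(\C)$ shows that every component of its generic fiber contains a $V$-point. So $\bC$ is a finite disjoint union of translates of $\bC\cap\bM^0$, and is reductive.
\end{proof}

\begin{lemma}\label{extend}
Let $\bH$ be admissible and $\bK\subset\GL_n$ a closed admissible subgroup. Every injective homomorphism $\rho:\bH_\C\to\bK_\C$ has a $\bK(\C)$-conjugate which extends to a closed immersion $\bH\to\bK$.
\end{lemma}

\begin{proof}
The abelian $q$-group $Q=\rho(\bD_H(\C))$ lies in $(\bK^0\times\bD_K)(\C)$. Its projection to $\bK^0(\C)$ normalizes a maximal torus \cite{BS1}. The Weyl group embeds in $\GL_n(\mathbb Z)$, which has no element of order $q$, so the projection lies in that torus. After conjugating we may assume $Q\subset(\bT\times\bD_K)(\C)$, where $\bT$ is a maximal torus of $\bK^0$ over $V$. Homomorphisms of diagonalizable groups are given by maps of character groups, so $\rho$ now extends over $\bD_H$.

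Let $N$ be the normalizer of $Q$ in $\bK_\C$. Its identity component is the generic fiber of the connected centralizer $\bM\supset\bT$ of the projection $\bD_H\to\bK^0$, and $\bM$ is reductive by Lemma \ref{conj}. Every component of $N$ contains an element normalizing $\bT_\C$, and such an element lies in $\bT(\C)\bK(V)$. Hence Lemma \ref{building} applies with $N_V=N(\C)\cap\bK(V)$. Conjugating by an element of $\bM(\C)$, which does not change $\rho$ on $\bD_H$, we obtain $\rho(\bH_1(V_0))\subset\bK(V)$.

A function on $\bH_{1,\C}$ with integral values on $\bH_1(V_0)$ is defined over $V$, because these points surject onto $\bH_1(k)$ and $\bH_{1,k}$ is reduced. So $\rho$ extends over $\bH_1$, and therefore to a homomorphism $\bH\to\bK$.

On $\bH^0$ it is a closed immersion by Theorem \ref{py}. Let $J$ be the kernel of $\rho_k$. Since $J\cap\bH^0_k=1$, the group $J\cap(\bH^0\times\bD_H)_k$ centralizes $\bH^0_k$. It thus lies in the product of $\bD_H$ with a maximal torus of $\bH^0$. The weights of this diagonalizable group on $V^n$ generate its character group, since $\rho_\C$ is injective, so it acts faithfully on $k^n$. Hence $J$ is a constant group of order prime to $q$. An element of $J$ lifts to an element of the same order in $\bH_1(V)$. The image of the lift in $\GL_n(V)$ reduces to the identity and has order prime to $q$, so it is trivial. Thus $J=1$ and $\rho$ is a monomorphism. It is proper, since finitely many translates of $\bH^0$ cover $\bH$, and so it is a closed immersion.
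\end{proof}

We can now make the choices announced in the introduction. Proposition \ref{structure} and Lemma \ref{extend} give an admissible $\bG\subset\GL_n$ with generic fiber $G_\C$. It is reductive because $q\nmid|\pi_0G|$. For each conjugacy class of closed subgroups $H\subset G$, they also give an admissible $\bH\subset\bG$ whose generic fiber is conjugate to $H_\C$. The connected centralizer $\bZ_H$ is reductive by Lemma \ref{conj}.

The next proposition is the good reduction of the orbit category.

\begin{proposition}\label{good}
Let $\bH,\bK\subset\bG$ be any closed admissible subgroups. Then $(\bG/\bK)^{\bH}$ is a finite disjoint union of homogeneous spaces $\bZ_H/\bA$. Each stabilizer has the form $\bA=\bD\rtimes\bA_1$, with $\bA_1$ reductive and $\bD$ finite diagonalizable of $q$-power order.
\end{proposition}

\begin{proof}
The scheme $Y=(\bG/\bK)^{\bH}$ is smooth by Lemma \ref{rigid}. Its $V$-points have the form $g\bK$ with $g\in\bG(V)$. Write $\iota:\bH\to\bG$ for the inclusion and $\pi:\bK\to\bK_1$ for the projection.

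We first compute the stabilizer of a $V$-point. After conjugating $\bK$, we may assume that the point is the identity coset, so that $\bH\subset\bK$. Then $\bD_H\subset\bK^0\times\bD_K$. By the Schur--Zassenhaus theorem in $\pi_0\bK(\C)$, we may conjugate the complement $\bK_1$ by an element of $\bD_K(V)$ so that it contains $\bH_1$. Since $\bD_K$ centralizes $\bD_H$, the centralizer of $\bH$ in $\bK$ is
\[
\bD_K^{\bH_1}\rtimes\bA',
\]
where $\bA'$ is its centralizer in $\bK_1$. A point of $\bK_1$ lies in $\bA'$ if and only if it centralizes $\pi|_{\bH}$ and fixes the projection $\bD_H\to\bD_K$. The second condition depends only on the component of the point, so $\bA'$ is reductive by Lemma \ref{conj}. The group $\bD=\bD_K^{\bH_1}$ is diagonalizable and is a connected scheme, so it lies in $\bZ_H$. The stabilizer is thus $\bA=\bD\rtimes(\bA'\cap\bZ_H)$, which has the required form.

The map $\bZ_H/\bA\to Y$ is a monomorphism of smooth $V$-schemes. On the generic fiber it is an open immersion, because $\mathfrak g^H\to(\mathfrak g/\mathfrak k)^H$ is onto. Hence the relative dimensions agree along the given $V$-point, and by homogeneity along its orbit. The map is therefore \'etale, and so an open immersion.

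These open orbits cover $Y$. A $k$-point lifts to a $V$-point. Given a $\C$-point $g\bK$, Lemma \ref{extend} lets us change $g$ within its coset so that $g^{-1}\iota g:\bH\to\bK$ is defined over $V$. Then $g\in\bZ_H(\C)\bG(V)$ by Lemma \ref{conj}.

Finally, suppose the orbits of two $V$-points $g\bK$ and $g'\bK$ meet. By flatness they meet in the generic fiber, so $g'=zg\kappa$ with $z\in\bZ_H(\C)$ and $\kappa\in\bK(\C)$. Put $\rho=g^{-1}\iota g:\bH\to\bK$. Applying Lemma \ref{conj} to $\pi\rho$ and $\pi(\kappa)$, and using $\bD_K(\C)=\bD_K(V)$, we get $\kappa=c\kappa'$. Here $\kappa'\in\bK(V)$, and $c$ lies in the connected centralizer of $\pi\rho$ in $\bK_1$. That group commutes with $\bD_K$, so it centralizes $\rho$. Thus
\[
z\,(gcg^{-1})=g'\kappa'^{-1}g^{-1}
\]
lies in $\bZ_H(\C)\cap\bG(V)=\bZ_H(V)$, and the two orbits coincide. There are finitely many orbits because $Y$ is quasi-compact.
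\end{proof}

We now take points in $R$, regarded as a $V$-algebra through $k$.

\begin{lemma}\label{points}
Let $\bA=\bD\rtimes\bA_1\subset\GL_n$, with $\bA_1$ reductive and $\bD$ finite diagonalizable of $q$-power order.
\begin{enumerate}
\item Every $\bA$-torsor over $R$ is trivial.
\item A function on $\bA_R$ which vanishes on $\bA(R)$ is zero.
\item For $p\ne q$, the maps $B\bA_1(k)\to B\bA_1(R)\to B\bA(R)$ are $p$-equivalences.
\end{enumerate}
Consequently $(\bG/\bK)^{\bH}(R)=(\Gamma/\Gamma_K)^{\Gamma_H}$.
\end{lemma}

\begin{proof}
The ring $R$ is strictly henselian, so $\bA_1$-torsors are trivial. Its Frobenius map is onto, so $\bD$-torsors are trivial by Kummer theory. This gives (1).

For (2), the function $f$ has coefficients in the subring $R'$ generated by the roots of finitely many $x_i$. The coordinate ring of $\bD_k$ is a tensor product of rings $k[y_j]/(y_j^{q^{a_j}})$. Sending $y_j$ to $x_{i_j}^{1/q^{a_j}}$, for distinct unused indices $i_j$, defines a point $d\in\bD(R)$ at which evaluation $k[\bD]\otimes R'\to R$ is injective. Hence $f(-,a)=0$ for all $a\in\bA_1(k)$. As $\bA_{1,k}$ is reduced, $f=0$.

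For (3), the kernels of the retractions of $\bA(R)$ and $\bA_1(R)$ onto $\bA_1(k)$ are locally finite $q$-groups.

By (1), $(\bG/\bK)(R)=\Gamma/\Gamma_K$. By (2), a point whose stabilizer contains $\bH(R)$ is fixed by $\bH_R$.
\end{proof}

\section{The adjunction between $\Gamma$-spaces and $G$-spaces}

From now on $p\neq q$. Let $\cV$ be the category of smooth $V$-schemes $X$ for which $X(\C)$ is $p$-good \cite{BK}. It has finite products. It contains the reductive groups, and by Propositions \ref{good} and \ref{pgood} it contains the schemes $(\bG/\bK)^{\bH}$.

For a scheme $X$, let $\widehat X$ be the homotopy inverse limit of its $p$-profinite \'etale homotopy type \cite{AM,friedlander}. If $X$ is smooth over $V$, then $X_\C\to X$ is an isomorphism on mod $p$ \'etale cohomology. This follows from smooth base change, since $V$ is strictly henselian with algebraically closed fraction field. For $X\in\cV$, Artin's comparison theorem therefore identifies $\widehat X$ with the $p$-completion of $X(\C)$, which is $L_pX(\C)$. It also identifies the mod $p$ cochains of $\widehat X$ with the \'etale cochains of $X$. Since $\operatorname{Spec}R$ has contractible \'etale homotopy type, we have natural maps
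\[
X(R)\longrightarrow\widehat X\longleftarrow X(\C)
\]
between three product-preserving functors from $\cV$ to spaces. Here $X(R)$ is discrete and $X(\C)$ has its analytic topology.

The scheme $(\bG/\bK)^{\bH}$ represents the equivariant maps $\bG/\bH\to\bG/\bK$. So our chosen subgroups are the objects of a category enriched in $\cV$. Applying the three functors to its morphism objects gives three $\infty$-categories and two functors
\[
\begin{CD}
\cO_\Gamma @>\varphi>> \widehat{\cO} @<\psi<< \cO_G.
\end{CD}
\]
By Lemma \ref{points}, $\cO_\Gamma$ is the ordinary category of the orbits $\Gamma/\Gamma_H$. The category on the right is equivalent to the orbit category of $G$. Indeed, $G_\C/K_\C$ is a $G$-vector bundle over $G/K$ \cite{mostow} and $H$ is Zariski dense in $H_\C$, so $(G/K)^H\to(G_\C/K_\C)^{H_\C}$ is a homotopy equivalence.

The functor $\psi$ is a $p$-equivalence on mapping spaces. This is false for $\varphi$, but it becomes true on homotopy orbits.

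\begin{proposition}\label{borel}
If $\bA_1\subset\GL_n$ is reductive, then $B\bA_1(R)\to B\widehat{\bA}_1$ is a $p$-equivalence. For all $H$ and $K$, the map
\[
\cO_\Gamma(H,K)_{hZ_H}\longrightarrow\widehat{\cO}(H,K)_{h\widehat{\bZ}_H}
\]
is a $p$-equivalence.
\end{proposition}

\begin{proof}
For connected $\bA_1$, the first claim is Theorem \ref{fm} together with Lemma \ref{points}(3). In general the map lies over $B(\bA_1/\bA_1^0)$, and on fibers it is the map for $\bA_1^0$.

For the second claim, Proposition \ref{good} allows us to consider a single orbit $Y=\bZ_H/\bA$ with $\bA=\bD\rtimes\bA_1$. Its base point gives a commutative square
\[
\begin{CD}
B\bA_1(R) @>>> B\widehat{\bA}_1\\
@VVV @VVV\\
Y(R)_{hZ_H} @>>> \widehat Y_{h\widehat{\bZ}_H}.
\end{CD}
\]
The top map is a $p$-equivalence by the first claim. By Lemma \ref{points}, the lower left corner is $B\bA(R)$ and the left map is a $p$-equivalence. Up to $p$-equivalence, the right map is $B\bA_1(\C)\to B\bA(\C)$. This is a $p$-equivalence because $\bD(\C)$ is a finite $q$-group.
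\end{proof}

The following criterion turns this into a statement about presheaves. We write $\theta_!$ for the left adjoint of restriction $\theta^*$ along a functor $\theta$.

\begin{proposition}\label{criterion}
Let $\theta:\cA\to\cB$ be an essentially surjective functor of small $\infty$-categories. Suppose that for each object $a$ we are given a map $D_a\to C_a$ of group objects in spaces, acting compatibly on $a$ and $\theta a$, with $C_a$ connected. Suppose that
\[
BD_a\to BC_a\qquad\text{and}\qquad\cA(a,b)_{hD_a}\to\cB(\theta a,\theta b)_{hC_a}
\]
are $p$-equivalences for all $a$ and $b$. Then the adjunction
\[
L_p\theta_!:\cP(\cA)\rightleftarrows\cP_p(\cB):\theta^*
\]
has the following properties.
\begin{enumerate}
\item The functor $\theta^*$ is fully faithful.
\item $L_p\theta_!f$ is an equivalence if and only if every $f(a)_{hD_a}$ is a $p$-equivalence.
\item $X$ is in the image of $\theta^*$ if and only if every $X(a)$ is $L_p$-local and $\pi_0D_a$ acts trivially on $H_*(X(a);\F_p)$.
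\end{enumerate}
\end{proposition}

\begin{proof}
We use three observations.

(a) For every $X\in\cP(\cA)$, the map $X(a)_{hD_a}\to(\theta_!X)(\theta a)_{hC_a}$ is a $p$-equivalence. This holds for representable $X$ by hypothesis, and both sides preserve colimits.

(b) For every $C_a$-space $W$, the map $W_{hD_a}\to W_{hC_a}$ is a $p$-equivalence. This follows by comparing Serre spectral sequences, whose coefficients are constant since $BC_a$ is simply connected.

(c) Let a group act on the source and target of an equivariant map $f$, trivially on their mod $p$ homology. Then $f$ is a $p$-equivalence if and only if it is one on homotopy orbits. For the nontrivial implication, suppose $f$ has a lowest nonzero relative homology group. This is an extension of two trivial modules, so it has nonzero coinvariants, and these survive in the relative Serre spectral sequence.

For $Y\in\cP_p(\cB)$, the composite
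\[
Y(\theta a)_{hD_a}\to(\theta_!\theta^*Y)(\theta a)_{hC_a}\to Y(\theta a)_{hC_a}
\]
is a $p$-equivalence by (b), and the first map is one by (a). By (c), the counit is an objectwise $p$-equivalence, which proves (1). Statement (2) follows from (a) and (c).

The conditions in (3) are necessary because $C_a$ is connected. Suppose $X$ satisfies them. By (a) and (b), the unit $X\to\theta^*L_p\theta_!X$ is a $p$-equivalence on $D_a$-homotopy orbits. By (c) it is objectwise a $p$-equivalence between local spaces, hence an equivalence.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\begin{proof}
Apply Proposition \ref{criterion} to $\psi$, with all the groups trivial. It shows that
\[
\psi^*:\cP_p(\widehat{\cO})\longrightarrow\cP_p(\cO_G)
\]
is an equivalence. By Proposition \ref{borel}, it also applies to $\varphi$, with the maps $Z_H\to\widehat{\bZ}_H$. Thus $\varphi^*$ is fully faithful, and $L_p\varphi_!$ exhibits $\cP_p(\widehat{\cO})$ as the localization of $\cP(\cO_\Gamma)$ at the maps $f$ for which every $f(H)_{hZ_H}$ is a $p$-equivalence.

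By Theorem \ref{elm}, $\cP(\cO_\Gamma)$ is the localization of simplicial $\Gamma$-sets at the maps which are weak equivalences on all $\Gamma_H$-fixed sets. Under this identification, the maps inverted by $L_p\varphi_!$ are the $(\cC,p)$-equivalences. Hence the model category of Theorem \ref{thm:model} presents $\cP_p(\cO_G)$, and Section \ref{sec:models} provides the zigzag to $\Top^G_p$.

Both $\varphi_!$ and $\psi_!$ preserve representable presheaves, so $\Gamma/\Gamma_H$ corresponds to $G/H$. By Proposition \ref{good}, the scheme $(\bG/\bK)^{\bH}$ has an $R$-point if and only if it has a $\C$-point. This proves (1). For (2), take $X$ to represent $\varphi^*(\psi^*)^{-1}$ of the presheaf $H\mapsto L_p(Y^H)$. Then (3) follows from parts (1) and (3) of Proposition \ref{criterion}.
\end{proof}

\begin{remark}
The nilpotents in $R$ were needed only for Lemma \ref{points}(2). If one uses only the subgroups $H$ with $q\nmid|\pi_0H|$, the same proof works for the Chevalley group $\Gamma=\bG(\overline{\F}_q)$.
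\end{remark}

\begin{remark}\label{rem:milnor}
Proposition \ref{criterion} also makes sense for the functor to $\cO_G$ from the same category with discrete mapping spaces. Each $(G/K)^H$ is a finite union of orbits of the connected centralizer of $H$. The hypotheses would therefore follow from Milnor's conjecture that $BA^\delta\to BA$ is a $p$-equivalence, for all closed $A\subset G$. We neither use nor prove that conjecture.
\end{remark}

\section{Proof of Theorem \ref{thm:model}}

\begin{proof}
We check the hypotheses of Smith's theorem \cite[1.7]{beke}. Simplicial $\Gamma$-sets form a locally presentable category. Its injections are generated by the maps $\Gamma/\Lambda\times\partial\Delta[m]\to\Gamma/\Lambda\times\Delta[m]$, with $\Lambda$ an arbitrary subgroup. Let $W$ be the class of $(\cC,p)$-equivalences.
\begin{enumerate}
\item The class $W$ consists of the maps inverted by the accessible functor
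\[
X\longmapsto\bigoplus_{(\Lambda,Z)\in\cC}H_*(EZ\times_ZX^\Lambda;\F_p).
\]
So it is closed under retracts, has the two out of three property, and satisfies the solution set condition \cite[1.15, 1.18]{beke}.
\item A map with the right lifting property for all injections is a trivial fibration on every fixed set, so it lies in $W$.
\item The functor $X\mapsto EZ\times_ZX^\Lambda$ preserves injections, pushouts along injections, and transfinite composites of injections. So the injections in $W$ are closed under pushout and transfinite composition.\qedhere
\end{enumerate}
\end{proof}

\section{Proof of Theorem \ref{thm:stable}}

Let $\mathcal G$ be the full subcategory of spaces on the $BP$, for $P$ a finite $p$-group. Then $BP\mapsto\Sp_p(P)$ is a functor from $\mathcal G^{\op}$ to symmetric monoidal $\infty$-categories \cite{LNP}. For a compact Lie group $J$, let $\cO'_J$ be the category of orbits $J/P$ with $P$ a finite $p$-group. It maps to $\mathcal G$ by the Borel construction. We use the descent theorem that restriction gives an equivalence
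\[
\Sp_p(J)\simeq\lim_{J/P\in(\cO'_J)^{\op}}\Sp_p(P).
\]
See \cite[6.42]{MNN} for finite $J$ and \cite{LNP,cnossen} in general. (By base change for induction, the restriction functor has a fully faithful left adjoint, with image generated by the $J/P_+$.)

\begin{proof}
Let $\cO'_\Gamma$ and $\widehat{\cO}'$ be the full subcategories on the finite $p$-subgroups $P$ of $G$. For these the chosen model is constant and $\Gamma_P\cong P$. Proposition \ref{criterion} applies to the restrictions of $\varphi$ and $\psi$.

For $\cO$ any of our three categories, put
\[
\beta(P)=L_p\big(\cO(1,P)_{h\cO(1,1)}\big).
\]
The identity coset gives maps $BP\to\beta(P)$, compatible with $\varphi$ and $\psi$. They are equivalences for $\cO_\Gamma$ and $\cO_G$, since $BP$ is $L_p$-local. They are then equivalences for $\widehat{\cO}$, since $\psi$ is a $p$-equivalence on mapping spaces. So $\beta:\widehat{\cO}'\to\mathcal G$ restricts along both $\varphi$ and $\psi$ to the Borel construction. Write $\mathcal L(\cO')$ for the limit of $\Sp_p\circ\beta$. We obtain symmetric monoidal functors
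\[
\begin{CD}
\mathcal L(\cO'_\Gamma) @<\varphi^*<< \mathcal L(\widehat{\cO}') @>\psi^*>> \mathcal L(\cO'_G)\simeq\Sp_p(G).
\end{CD}
\]

Both are fully faithful. Indeed, a mapping space in $\mathcal L(\widehat{\cO}')$ is the space of maps from the terminal presheaf to a presheaf $P\mapsto\Map_P(X_P,Y_P)$. The values of this presheaf are zeroth spaces of $p$-complete spectra, hence $L_p$-local. So Proposition \ref{criterion}(1) applies.

Next we show that $\psi^*$ is essentially surjective. Let $\cE\to\mathcal G$ be the cartesian fibration classified by $\Sp_p$. An object of $\mathcal L(\cO'_G)$ is a lift of $\beta$ to $\cE$ taking all morphisms to cartesian ones. The mapping spaces of $\cE$ are disjoint unions of spaces $M_{hC}$, with $M$ an $L_p$-local space and $C$ a finite $p$-group. Such spaces are $L_p$-local, because $BC$ is local and a $p$-equivalence induces a $p$-equivalence on principal $C$-covers.

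Restriction along $\psi$ is an equivalence on functors into any $\infty$-category $\mathcal D$ with $L_p$-local mapping spaces. To see this, embed $\mathcal D$ in $\cP_p(\mathcal D)$, identify $\Fun(\cO',\cP_p(\mathcal D))$ with $\Fun(\mathcal D^{\op},\cP_p((\cO')^{\op}))$, and apply Proposition \ref{criterion} to $\psi^{\op}$. Taking $\mathcal D=\cE$ and $\mathcal D=\mathcal G$ shows that our lift extends to $\widehat{\cO}'$. It still takes cartesian values, since $\psi$ is surjective on components of mapping spaces.

It remains to identify $\mathcal L(\cO'_\Gamma)$. By Schur--Zassenhaus, a finite $p$-subgroup of $\Gamma$ is conjugate to its reduction in $\bG(k)$, and this lifts to a constant admissible subgroup of $\bG$. The lift is conjugate over $\C$ to one of our chosen models, and so also over $V$ by Proposition \ref{good}. Thus $\cO'_\Gamma$ is equivalent to the category of all orbits $\Gamma/P$ with $P$ a finite $p$-group. That category is the colimit of the $\cO'_{F_m}$ over $\mathcal G$. Hence $\mathcal L(\cO'_\Gamma)\simeq\lim_m\Sp_p(F_m)$, and $\varphi^*(\psi^*)^{-1}$ is the required functor.
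\end{proof}

\appendix

\section{Calculations with compact Lie groups}

\subsection{Admissible models}

\begin{proposition}\label{structure}
For every closed subgroup $H\subset U(n)$, the group $H_\C$ is the generic fiber of an admissible $V$-group.
\end{proposition}

\begin{proof}
Choose a finite subgroup $F\subset H$ meeting every component \cite[5.11]{BS2}. Since $q>2n+1$, its Sylow $q$-subgroup $Q$ is normal \cite{FT}. So $H'=QH^0$ is normal in $H$, of index prime to $q$. The outer automorphism group of $H^0$ embeds in $\GL_n(\mathbb Z)$, which has no element of order $q$. Hence $H'=ZH^0$, where $Z$ is the centralizer of $H^0$ in $H'$.

The center $Z(H^0)$ is central in $Z$, with quotient the $q$-group $\overline Q=H'/H^0$. So the irreducible representations of $Z$ have $q$-power dimension. As $n<q$, it follows that $Z$ is abelian.

The group $Z(H^0)$ is $q$-divisible, since the center of a semisimple group of rank at most $n$ has order prime to $q$. Thus $\Hom(\overline Q,Z)\to\Hom(\overline Q,\overline Q)$ is a surjection of finite $q$-groups. It is equivariant for $H/H'$, so the identity has an invariant preimage. The image of this section is an abelian $q$-group $D$, normal in $H$, with $H'=D\times H^0$. Schur--Zassenhaus in $\pi_0H$ now gives $H=D\rtimes H_1$, where $H_1\supset H^0$ and $q\nmid|\pi_0H_1|$.

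Choose a pinning of $H^0_\C$, and let $\bH^0$ be the resulting Chevalley model. The stabilizer of the pinning in $H_{1,\C}$ meets every component, and meets $H^0_\C$ in its center. By \cite[5.11]{BS2} it contains a finite subgroup $F'$ which meets every component of $H_{1,\C}$. Then $F'$ preserves the model $\bH^0$, and $F'\cap H^0_\C\subset\bH^0(V)$. So $\bH_1=(\bH^0\rtimes F')/(F'\cap H^0_\C)$ is a reductive model of $H_{1,\C}$. It acts through its component group on the diagonalizable $V$-group $\bD$ with character group $\Hom(D,\C^\times)$. Take $\bH=\bD\rtimes\bH_1$.
\end{proof}

\subsection{Completions of homogeneous spaces}

\begin{proposition}\label{pgood}
The quotient of a connected complex reductive group by a reductive subgroup is $p$-good.
\end{proposition}

\begin{proof}
The quotient is homotopy equivalent to $C/A$, with $C$ compact and connected and $A$ closed. Let $T$ be the identity component of the center of $C$, and put $T'=T/(T\cap A)$. There is a fiber sequence
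\[
C/A\longrightarrow C/TA\longrightarrow BT'.
\]
The middle term is a homogeneous space of a semisimple group. It has finite fundamental group and so is $p$-good \cite[VII.5.1]{BK}. The base is simply connected and the fiber is connected, so $p$-completion preserves the sequence \cite[II.5.1]{BK}. Completion is a $p$-equivalence on the base and on the total space. By the comparison theorem for Serre spectral sequences, it is one on the fiber.
\end{proof}

\begin{thebibliography}{99}

\bibitem{alper} J. Alper, \emph{Adequate moduli spaces and geometrically reductive group schemes}, Algebr. Geom. 1 (2014).

\bibitem{anan} S. Anantharaman, \emph{Sch\'emas en groupes, espaces homog\`enes et espaces alg\'ebriques sur une base de dimension 1}, M\'em. Soc. Math. France 33 (1973).

\bibitem{AM} M. Artin and B. Mazur, \emph{Etale homotopy}, Lecture Notes in Math. 100, Springer, 1969.

\bibitem{beke} T. Beke, \emph{Sheafifiable homotopy model categories}, Math. Proc. Cambridge Philos. Soc. 129 (2000).

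\bibitem{blumberg} A. J. Blumberg, \emph{A discrete model of $S^1$-homotopy theory}, arXiv:math/0411183.

\bibitem{BS1} A. Borel and J.-P. Serre, \emph{Sur certains sous-groupes des groupes de Lie compacts}, Comment. Math. Helv. 27 (1953).

\bibitem{BS2} A. Borel and J.-P. Serre, \emph{Th\'eor\`emes de finitude en cohomologie galoisienne}, Comment. Math. Helv. 39 (1964).

\bibitem{bousfield} A. K. Bousfield, \emph{The localization of spaces with respect to homology}, Topology 14 (1975).

\bibitem{BK} A. K. Bousfield and D. M. Kan, \emph{Homotopy limits, completions and localizations}, Lecture Notes in Math. 304, Springer, 1972.

\bibitem{BLO} C. Broto, R. Levi and B. Oliver, \emph{Discrete models for the $p$-local homotopy theory of compact Lie groups and $p$-compact groups}, Geom. Topol. 11 (2007).

\bibitem{cnossen} B. Cnossen, \emph{Twisted ambidexterity in equivariant homotopy theory}, arXiv:2303.00736.

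\bibitem{cotner} S. Cotner, \emph{Morphisms of character varieties}, Int. Math. Res. Not. (2024).

\bibitem{SGA3} M. Demazure and A. Grothendieck, \emph{Sch\'emas en groupes (SGA 3)}, Lecture Notes in Math. 151--153, Springer, 1970.

\bibitem{dugger} D. Dugger, \emph{Combinatorial model categories have presentations}, Adv. Math. 164 (2001).

\bibitem{DHK} W. G. Dwyer, M. J. Hopkins and D. M. Kan, \emph{The homotopy theory of cyclic sets}, Trans. Amer. Math. Soc. 291 (1985).

\bibitem{elmendorf} A. D. Elmendorf, \emph{Systems of fixed point sets}, Trans. Amer. Math. Soc. 277 (1983).

\bibitem{FT} W. Feit and J. G. Thompson, \emph{Groups which have a faithful representation of degree less than $(p-1)/2$}, Pacific J. Math. 11 (1961).

\bibitem{friedlander} E. M. Friedlander, \emph{\'Etale homotopy of simplicial schemes}, Ann. of Math. Studies 104, Princeton, 1982.

\bibitem{FM} E. M. Friedlander and G. Mislin, \emph{Cohomology of classifying spaces of complex Lie groups and related discrete groups}, Comment. Math. Helv. 59 (1984).

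\bibitem{FM2} E. M. Friedlander and G. Mislin, \emph{Locally finite approximation of Lie groups I}, Invent. Math. 83 (1986); \emph{II}, Math. Proc. Cambridge Philos. Soc. 100 (1986).

\bibitem{jantzen} J. C. Jantzen, \emph{Low-dimensional representations of reductive groups are semisimple}, in Algebraic groups and Lie groups, Cambridge Univ. Press, 1997.

\bibitem{larsen} M. Larsen, appendix to R. L. Griess and A. J. E. Ryba, \emph{Embeddings of $\mathrm{PGL}_2(31)$ and $\mathrm{SL}_2(32)$ in $E_8(\C)$}, Duke Math. J. 94 (1998).

\bibitem{LNP} S. Linskens, D. Nardin and L. Pol, \emph{Global homotopy theory via partially lax limits}, Geom. Topol. 29 (2025).

\bibitem{HTT} J. Lurie, \emph{Higher topos theory}, Ann. of Math. Studies 170, Princeton, 2009.

\bibitem{MS} M. A. Mandell and L. Scull, \emph{Algebraic models for equivariant homotopy theory over abelian compact Lie groups}, Math. Z. 240 (2002).

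\bibitem{MNN} A. Mathew, N. Naumann and J. Noel, \emph{Nilpotence and descent in equivariant stable homotopy theory}, Adv. Math. 305 (2017).

\bibitem{milnor} J. Milnor, \emph{On the homology of Lie groups made discrete}, Comment. Math. Helv. 58 (1983).

\bibitem{mostow} G. D. Mostow, \emph{On covariant fiberings of Klein spaces}, Amer. J. Math. 77 (1955); \emph{II}, 84 (1962).

\bibitem{PY} G. Prasad and J.-K. Yu, \emph{On quasi-reductive group schemes}, J. Algebraic Geom. 15 (2006).

\bibitem{richardson} R. W. Richardson, \emph{Conjugacy classes in Lie algebras and algebraic groups}, Ann. of Math. 86 (1967).

\bibitem{serre} J.-P. Serre, \emph{Exemples de plongements des groupes $\mathrm{PSL}_2(\F_p)$ dans des groupes de Lie simples}, Invent. Math. 124 (1996).

\bibitem{seshadri} C. S. Seshadri, \emph{Geometric reductivity over arbitrary base}, Adv. Math. 26 (1977).

\bibitem{spalinski} J. Spali\'nski, \emph{Strong homotopy theory of cyclic sets}, J. Pure Appl. Algebra 99 (1995).

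\bibitem{stephan} M. Stephan, \emph{On equivariant homotopy theory for model categories}, arXiv:1308.0856.

\bibitem{tits} J. Tits, \emph{Reductive groups over local fields}, Proc. Sympos. Pure Math. 33, part 1, Amer. Math. Soc., 1979.

\end{thebibliography}

\end{document}
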